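\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Kb}{\overline K}
\newcommand{\Rb}{\overline R}
\newcommand{\Pf}{\Pi^{\rm fl}}
\DeclareMathOperator{\Gal}{Gal}
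\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\title[Nilpotent torsors and the fundamental group scheme]{Nilpotent torsors and the fundamental group scheme in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective scheme over $\cO_K[1/N]$, where $K$ is a number field. For all but finitely many primes $p$ we determine which Galois covers of $p$-power degree of the generic fiber extend, after extension of scalars, to torsors over $X$ under finite flat group schemes. The group must have nilpotency class at most two, and inertia above $p$ must act on its commutator pairing through the cyclotomic character. We deduce a Hodge-theoretic condition which is necessary and sufficient for all these covers to extend. Over a discrete valuation ring of mixed characteristic, with arbitrary ramification, we prove that the identity component of the pro-$p$ fundamental group scheme is nilpotent, of explicitly bounded class. We also prove that the fundamental group scheme is finite if and only if the \'etale fundamental group of the geometric special fiber is finite.
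\end{abstract}
\maketitle

\textbf{Mathematics Subject Classification. Primary: 14L15, 14F35. Secondary: 14L30, 11G10.}\\\indent
\textbf{Key words:} models of torsors, finite flat group schemes, fundamental group scheme, nilpotent groups.

\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Let $R$ be a Dedekind ring whose fraction field $K$ has characteristic zero. Let $X$ be a smooth projective $R$-scheme with geometrically connected fibers and a section $x$. Pointed torsors over $X$ under finite flat $R$-group schemes are classified by the fundamental group scheme $\pi(X,x)$ of \cite{Gas,AEG}. Nori's group scheme of $X_K$ \cite{Nori} maps onto its generic fiber:
$$\varphi:\pi(X_K,x)\longrightarrow \pi(X,x)_K .$$
Knowing the kernel of $\varphi$ amounts to knowing which finite torsors over $X_K$ have a model over $X$. This is the problem behind the paper \cite{AE} of Antei and Emsalem.

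Models are known to exist in several cases. These include groups of order prime to the residue characteristic (\cite[X]{SGA1}, and \cite{AC} without extension of scalars), groups of order $p$ over curves \cite{Ray90}, and commutative groups \cite{Tos,An11}. Solvable groups are studied in \cite{An13} and arbitrary groups in \cite{AE}, in both cases after a modification of $X$ (see Remark \ref{remBlow}). Hai and dos Santos \cite{HdS} gave a tannakian description of $\pi(X,x)$ over a henselian base. They also showed that the quasi-finite torsors allowed in \cite{AE} reduce to finite ones. To our knowledge the kernel of $\varphi$ has not been determined beyond the commutative and prime-to-$p$ cases.

As Grothendieck and Raynaud do, we allow finite extensions of scalars. Then $\varphi$ becomes a surjection $\Pi\to\Pf$ of profinite groups, where $\Pi=\pi_1^{\text{\'et}}(X_{\Kb},x)$. After passing to a finite \'etale cover of $X$, the problem concerns only nilpotent groups (Proposition \ref{propReduction}). We therefore study the map $\varphi_p:\Pi_p\to\Pf_p$ between maximal pro-$p$ quotients.

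Suppose that $R=\cO_K[1/N]$ for a number field $K$. Our main result, Theorem \ref{thmMain}, computes $\Pf_p$ for almost all $p$: \emph{a Galois cover whose group is a $p$-group has a model if and only if the group has class at most two and inertia above $p$ acts on its commutator pairing through the cyclotomic character.} For the remaining primes $p\nmid N$, the lower central quotients of $\Pf_p$ are finite from the third one on (Theorem \ref{thmAllp}). It follows that the complex manifold $X(\C)$ decides whether all covers extend (Theorem \ref{thmIso}): \emph{$\varphi_p$ is an isomorphism for almost all $p$ if and only if the third lower central quotient of $\pi_1(X(\C))$ is finite and $\bigwedge^2H^0(X_\C,\Omega^1)\to H^0(X_\C,\Omega^2)$ is injective.} If the Albanese variety satisfies the Mumford--Tate conjecture, we can also describe $\Pf_p$ by means of its N\'eron--Severi group (Theorem \ref{thmNS}). For example, on a curve of genus $2$ or $3$ whose Jacobian has geometric Picard number one, and for large $p$, only the abelian $p$-covers extend.

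Suppose instead that $R$ is a discrete valuation ring of residue characteristic $p$ and absolute ramification index $e$. We prove, for every $p$ and $e$, that \emph{$\Pf_p$ is an extension of the pro-$p$ fundamental group of the geometric special fiber by a nilpotent group of class at most $e\dim H^1(X_{\Kb},\F_p)$} (Theorem \ref{thmLocal}). There is a parallel bound for finite flat group schemes, and it is sharp (Theorem \ref{thmGroup}).

The method is to regard iterated commutators as multilinear forms on the dual of the torsion of the Picard scheme. That group scheme is defined over $R$, even when the model of the torsor needs a very ramified extension. The idea that commutators move closer to the identity, while torsion points cannot be too close to it, goes back to Larson \cite{Lar}. We make it precise using Raynaud's theory \cite{Ray74}. Over number fields we apply the determinant argument of Faltings \cite{Fal83} to tensor powers of the Tate module.

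We do not compute the \'etale fundamental group of $X$, and at the exceptional primes we have no exact criterion for groups of class at least three or of even order. The Mumford--Tate conjecture enters only in Theorem \ref{thmNS} and its corollary.

\subsection{Notations and conventions}\label{secConv}
We keep $R,K,X,x,\Pi$ as above. The group $\Pi$ is topologically finitely generated, and $\Gal_K$ acts on it through $x$. We write $\Rb$ for the integral closure of $R$ in $\Kb$. To \emph{extend scalars} is to replace $K$ by a finite extension and $R$ by its integral closure there. The scheme $X$ stays regular and integral under this operation.

For a group $G$, we write $\gamma_nG$ for the lower central series, taking closures if $G$ is profinite. Thus $\gamma_1G=G$. We put $\gr^nG=\gamma_nG/\gamma_{n+1}G$ and $[g,h]=ghg^{-1}h^{-1}$.

If $\cG$ is a finite flat $R$-group scheme, then $G$ denotes $\cG(\Kb)=\cG(\Rb)$, and likewise for other letters. The schematic closure of a Galois-stable subgroup of $G$ is a finite flat subgroup scheme. Hence every Galois subquotient of $G$ inherits a finite flat model.

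For a maximal ideal $w$ of $\Rb$, let $G_w$ be the kernel of $G\to\cG(\Rb/w)$. It is the group of points of the identity component $\cG^0$ over the strict henselization at $w$. It is a normal $p$-subgroup if $w$ has residue characteristic $p$, and it is trivial in residue characteristic zero. The scheme $\cG$ is \'etale if and only if all the $G_w$ are trivial. A faithfully flat homomorphism is surjective on these subgroups.

Let $\cZ$ be a finite flat $R$-scheme. A function $\cZ(\Kb)\to\Kb$ is an element of $\cO(\cZ)\otimes_R\Kb$. We call it \emph{integral} if it lies in $\cO(\cZ)\otimes_R\Rb$. This can be checked at each $w$ separately. We use three facts freely.
\begin{itemize}
\item The pullback of an integral function by an $\Rb$-morphism is integral.
\item If $\cZ'\to\cZ$ is finite and faithfully flat, a function with integral pullback is integral, because $\cO(\cZ')/\cO(\cZ)$ is $R$-flat.
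\item If $\cZ$ is a commutative group scheme, every character of $Z$ is integral, because it is a point of the finite scheme $\cZ^D$, the Cartier dual.
\end{itemize}

\section{Commutators and models}

\subsection{Torsors which have a model}

\begin{definition}
Let $\rho:\Pi\to G$ be a continuous homomorphism to a finite group, and $Y\to X_{\Kb}$ the corresponding pointed $G$-torsor. We say that $\rho$ \emph{has a model} if, after extending scalars, there are a finite flat group scheme $\cG$ with group of points $G$ and a $\cG$-torsor $\cY\to X$ with geometric generic fiber $Y$. The model is \emph{\'etale} if $\cG$ is.
\end{definition}

After a further extension the base point of $Y$ is rational. It then extends to a section of $\cY$ above $x$, since $\cY_x$ is finite.

\begin{lemma}\label{lemOper}
If $\rho:\Pi\to G$ and $\rho_1:\Pi\to G_1$ have models, then so do:
\begin{enumerate}
\item $(\rho,\rho_1):\Pi\to G\times G_1$;
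\item $\Pi\to G/G'$, for every normal subgroup $G'$ of $G$;
\item $\Pi\to G'$, for every subgroup $G'$ of $G$ containing $\rho(\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the fiber product over $X$. For the rest, extend scalars so that all points of $G$ are rational, and let $\cG'$ be the closure of $G'$. In case (2), $\cY/\cG'$ is a model. In case (3), the finite morphism $\cY/\cG'\to X$ has a section over $X_K$, whose inverse image in $\cY_K$ is the given $G'$-torsor. The section extends to $X$ by normality, and its inverse image in $\cY$ is a $\cG'$-torsor.
\end{proof}

So there is a quotient $\Pf$ of $\Pi$ such that a surjection $\Pi\to G$ has a model if and only if it factors through $\Pf$. It is the limit of the groups $\pi(X_{R'},x)(\Kb)$ over all extensions of scalars $R'$.

The commutative case is known (cf.\ \cite{An11}). We need it in the following form.

\begin{lemma}\label{lemAb}
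For $m\geq1$, the Galois module $H_m=\Pi^{\rm ab}/m$ has a finite flat model $\cH_m$ over $R$ with the following properties.
\begin{enumerate}
\item $\Pi\to H_m$ has a model under $\cH_m$, defined over $R$.
\item Let $Z$ be commutative and killed by $m$. If $\Pi\to Z$ has a model under $\cZ$ over an extension $R'$, then $H_m\to Z$ extends to $\cH_{m,R'}\to\cZ$.
\item If $m\mid m'$, then $H_{m'}\to H_m$ extends to a faithfully flat homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The scheme $\Pic^\tau_{X/R}$ is projective \cite[8.4]{BLR}. Hence the closure in it of $\Pic_{X_K/K}[m]$ is a finite flat group scheme, whose formation commutes with extension of scalars. Let $\cH_m$ be its Cartier dual. By \cite[6.2.1]{Ray70}, pointed $\cZ$-torsors correspond functorially to homomorphisms $\cZ^D\to\Pic_{X/R}$, and the same holds over $R'$. If $m$ kills $\cZ$, such a homomorphism factors through $\cH_m^D$ by flatness. This gives (1) and (2). Assertion (3) is dual to the closed immersion $\cH_m^D\subset\cH_{m'}^D$.
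\end{proof}

\begin{proposition}\label{propReduction}
A surjection $\rho:\Pi\to G$ has a model if and only if $G$ has a nilpotent normal subgroup $G'$ such that $\Pi\to G/G'$ has an \'etale model $X'\to X$ and $\pi_1^{\text{\rm\'et}}(X'_{\Kb})\to G'$ has a model over $X'$.
\end{proposition}
\begin{proof}
Suppose that $\rho$ has a model under $\cG$. The subgroup $G'$ generated by the $G_w$ is nilpotent, since they are normal and of prime power order. If $\cG'$ is its closure, then $\cG/\cG'$ is \'etale. Take $X'=\cY/\cG'$.

Conversely, extend scalars so that $X'\to X$ is Galois with group $G/G'$, and let $\cY'\to X'$ be a model under $\cG'$. The fiber product over $X'$ of the $g^*\cY'$, for $g\in G/G'$, is a torsor over $X$ under the wreath product $\cG'\wr(G/G')$. It dominates $\cY'$, so Lemma \ref{lemOper} applies.
\end{proof}

\subsection{A criterion in class two}

An \emph{$n$-form} is a multilinear map $\beta:H_m^n\to\Kb^\times$ for some $m$, regarded as a function on $\Pi^n$. It is \emph{integral} if it is integral on $\cH_m^n$. By Lemma \ref{lemAb}(3), this does not depend on $m$.

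For a finite group $G$ and a character $\chi:\gr^nG\to\Kb^\times$, put
$$\beta_\chi(g_1,\dots,g_n)=\chi\big([g_1,[g_2,\dots[g_{n-1},g_n]\dots]]\big).$$
This is a multilinear function on $G^{\rm ab}$. It has the same order as $\chi$, since these commutators generate $\gr^nG$. Given a surjection $\rho:\Pi\to G$, we obtain $n$-forms on $\Pi$, still written $\beta_\chi$. We call them the \emph{commutator forms} of $\rho$.

\begin{theorem}\label{thmForms}
Let $\rho:\Pi\to G$ be a surjection onto a finite group.
\begin{enumerate}
\item If $\rho$ has a model, all its commutator forms are integral.
\item If $G$ is nilpotent of class at most two and of odd order, and the commutator $2$-forms of $\rho$ are integral, then $\rho$ has a model.
\end{enumerate}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{lemComm}
Let $\cG$ be a finite flat $R$-group scheme. Every $\beta_\chi$ is integral on $\cG^n$, hence on the $n$-th power of any finite flat quotient of $\cG$ through which it factors.
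\end{lemma}
\begin{proof}
Let $\cG_n$ be the closure of $\gamma_nG$. By flatness, the iterated commutator $\cG^n\to\cG$ factors through $\cG_n$. So $\beta_\chi$ is the pullback of a character of the commutative group scheme $\cG_n/\cG_{n+1}$.
\end{proof}

\begin{lemma}\label{lemCentral}
Let $1\to\mu_m\to\cE\to\cH\to1$ be a central extension of finite flat group schemes, and $\rho:\Pi\to E$ a homomorphism. If $\Pi\to H$ has a model under $\cH$, then $\rho$ has a model under $\cE$.
\end{lemma}
\begin{proof}
The liftings of the $\cH$-torsor to $\cE$ form a $\mu_m$-gerbe over $X$ for the fppf topology. After extending scalars, $\rho$ gives an object of this gerbe over $X_K$. Since $X$ is regular, $H^2(X,\mathbb G_m)$ injects into the Brauer group of its function field \cite[1.8]{Br}. By the Kummer sequence, the gerbe is therefore that of the $m$-th roots of a line bundle $L$ on $X$.

Our object is then a line bundle $M_K$ with an isomorphism $u:M_K^{\otimes m}\to L_K$. Extend $M_K$ to a line bundle $M$ on $X$. The divisor of $u$ is vertical. As the fibers of $X$ are integral, it is the pullback of a divisor $D$ on $\Spec R$. After extending scalars, $D=mD'$. Twisting $M$ by $D'$ makes $u$ an isomorphism over $X$.
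\end{proof}

\begin{proof}[Proof of Theorem \ref{thmForms}]
Put $m=|G|$.

(1) A model under $\cG$ gives a model of $\Pi\to G^{\rm ab}$ under $\cG/\cG_2$. Lemma \ref{lemAb} then gives a homomorphism $\cH_m\to\cG/\cG_2$, and we conclude by Lemma \ref{lemComm}.

(2) Elements of $G$ and of $\mu_m(\Kb)$ have unique square roots. Following Baer \cite{Baer}, the rule $g+h=gh[g,h]^{-1/2}$ makes $G$ an abelian group containing $\gamma_2G$ as a subgroup. Extend a character $\chi$ of $\gamma_2G$ to a character $\tilde\chi$ of $(G,+)$. Then
$$\tilde\chi(gh)=\tilde\chi(g)\,\tilde\chi(h)\,\beta_\chi(g,h)^{1/2}.$$
By hypothesis, after extending scalars $\beta_\chi^{1/2}=\beta_\chi^{(m+1)/2}$ is a bilinear morphism $\cH_m^2\to\mu_m$. It defines a central extension $\cE_\chi=\mu_m\times\cH_m$, with law
$$(s,a)(t,b)=(st\,\beta_\chi(a,b)^{1/2},\,a+b).$$
The map $\rho_\chi:\Pi\to E_\chi$ whose components are $\tilde\chi\circ\rho$ and $\Pi\to H_m$ is a homomorphism. It has a model by Lemma \ref{lemCentral}.

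An element killed by all the $\rho_\chi$ maps into $\gamma_2G$, and there it is killed by every character. So $\bigcap_\chi\ker\rho_\chi\subset\ker\rho$, and Lemma \ref{lemOper} concludes.
\end{proof}

\section{Models over a discrete valuation ring}

\begin{notation}
In this section $R$ is a discrete valuation ring of residue characteristic $p>0$. We assume it strictly henselian, which is harmless since strict henselization preserves both models and the ramification index. The valuation $v$ on $\Kb$ is normalized by $v(K^\times)=\Z$, and $e=v(p)$. We write $[\,\cdot\,]:\overline\F_p\to R$ for the Teichm\"uller map.
\end{notation}

\subsection{Multilinear forms on connected group schemes}

\begin{proposition}\label{propMult}
Let $\cV_1,\dots,\cV_n$ be connected finite flat commutative $R$-group schemes killed by $p$. Assume that every simple Galois subquotient of every $V_j$ has dimension at most $r$ over $\F_p$. If there is a nontrivial integral multilinear map $\beta:V_1\times\dots\times V_n\to\Kb^\times$, then $n\leq er$.
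\end{proposition}

Note that $\beta$ is not assumed to be defined over $R$.

\begin{proof}
\emph{Step 1: reduction to simple modules.} Let $V'\subset V_1$ be a minimal Galois submodule such that $\beta$ is nontrivial on $V'\times V_2\times\dots\times V_n$. Let $V''\subset V'$ be a maximal proper submodule. Then $\beta$ induces a nontrivial integral form with $V'/V''$ in place of $V_1$, and the induced model of $V'/V''$ is connected. Repeating this in each variable, we may assume that $V_j$ is simple, of dimension $s_j\leq r$.

\emph{Step 2: coordinates.} This step follows \cite[\S\S1, 3]{Ray74}. Fix $j$ and omit it from the notation. Wild inertia acts trivially on the simple module $V$, and tame inertia is commutative. So we can identify $V$ with $\F=\F_{p^s}$ in such a way that $\Gal_K$ acts by scalars.

Replace $\cV$ by the closure of $V$ in $\prod_{\lambda\in\F^\times}\cV$, embedded by $a\mapsto(\lambda a)_\lambda$. This model is connected. It maps to the old one, so $\beta$ stays integral. The action of $\F^\times$ on $V$ extends to it, by permutation of the factors.

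The augmentation ideal $J\subset\cO(\cV)$ is the direct sum of its eigenspaces under $\F^\times$. Each is free of rank one, because $J\otimes\Kb$ is the space of functions on $\F^\times$. For $i\in\Z/s$, let $X_i$ generate the eigenspace of $\lambda\mapsto[\lambda]^{p^i}$. Then $X_i(a)=u_i[a]^{p^i}$ with $u_i\neq0$, and $v(u_i)>0$ by connectedness. Moreover $X_i^p=\delta_iX_{i+1}$ with $\delta_i\in R$. Hence $(p-1)\sum_iv(u_i)=\sum_iv(\delta_i)$ is a positive integer. Restoring the index $j$, we get
\begin{equation}\label{eqLower}
\frac1{s_j}\sum_{i\in\Z/s_j}v(u_{j,i})\geq\frac1{(p-1)s_j}.
\end{equation}

\emph{Step 3: Fourier coefficients.} Write $\beta=\zeta^b$, where $\zeta$ is a primitive $p$-th root of unity and $b$ is a nonzero multilinear form with values in $\F_p$. There is a unique expansion
$$b(a_1,\dots,a_n)=\sum_{\mathbf i\in\prod_j\Z/s_j}c_{\mathbf i}\,a_1^{p^{i_1}}\cdots a_n^{p^{i_n}},\qquad c_{\mathbf i}\in\overline\F_p .$$
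From $b^p=b$ we get $c_{\mathbf i+(1,\dots,1)}=c_{\mathbf i}^p$.

The integral function $\beta-1$ vanishes as soon as one argument is zero. It therefore lies in $J_1\otimes\dots\otimes J_n\otimes\Rb$. Its component in the eigenspace of $\prod_jX_{j,i_j}$ is $z_{\mathbf i}\prod_jX_{j,i_j}$ for some $z_{\mathbf i}\in\Rb$. Evaluating this component at $(1,\dots,1)$ gives
$$z_{\mathbf i}\prod_ju_{j,i_j}=\prod_j(p^{s_j}-1)^{-1}\sum_{a_1,\dots,a_n\neq0}\big(\zeta^{b(a)}-1\big)\prod_j[a_j]^{-p^{i_j}}.$$
Modulo the maximal ideal, $(\zeta^k-1)/(\zeta-1)\equiv k$. By orthogonality of characters, the right side divided by $\zeta-1$ therefore reduces to $c_{\mathbf i}$. So if $c_{\mathbf i}\neq0$, then
$$\sum_jv(u_{j,i_j})\leq v(\zeta-1)=\frac e{p-1}.$$
Choose such an $\mathbf i$. The inequality holds for every $\mathbf i+(t,\dots,t)$. Average it over $t$ modulo $\prod_js_j$ and use \eqref{eqLower}. We get $\sum_j1/s_j\leq e$, so $n\leq er$.
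\end{proof}

\subsection{Nilpotence of the identity component}

Let $I$ be the kernel of the specialization map $\Pi\to\pi_1^{\text{\'et}}(X)=\pi_1^{\text{\'et}}(X_{\bar s})$, where $X_{\bar s}$ is the geometric special fiber. This map is surjective, and it is unchanged by extension of scalars. Put $d(X)=\dim_{\F_p}H^1(X_{\Kb},\F_p)$.

\begin{theorem}\label{thmGroup}
Let $\cG$ be a finite flat $R$-group scheme. If a Sylow $p$-subgroup of $G$ is generated by $d$ elements, then $G^0=\cG^0(\Kb)$ has nilpotency class at most $ed$. For every $R$ and every $d\geq2$, this bound is attained.
\end{theorem}

\begin{theorem}\label{thmLocal}
Let $\rho:\Pi\to G$ be a surjection which has a model. Then $\rho(I)$ is a $p$-group. Its class is at most $e\,d(X_1)$, where $X_1\to X$ is the finite \'etale cover corresponding to a Sylow $p$-subgroup of $G$. In particular, the image of $I$ in $\Pf_p$ is nilpotent of class at most $e\,d(X)$.
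\end{theorem}

Both proofs need a bound on the simple subquotients which occur.

\begin{lemma}\label{lemSimple}
Let $\Gal_K$ act on a topologically finitely generated profinite group $\Delta$. Let $\Delta'$ be a stable open normal subgroup such that $D=\Delta/\Delta'$ is a $p$-group with trivial Galois action. Then every simple Galois subquotient of $H_1(\Delta',\F_p)$ is either trivial or a subquotient of $H_1(\Delta,\F_p)$.
\end{lemma}
\begin{proof}
The actions of $D$ and $\Gal_K$ on $M=H_1(\Delta',\F_p)$ commute. The augmentation ideal $\mathfrak a$ of $\F_p[D]$ is nilpotent, and each $\mathfrak a^iM/\mathfrak a^{i+1}M$ is a Galois quotient of a sum of copies of $M_D$. Now use the equivariant exact sequence $H_2(D,\F_p)\to M_D\to H_1(\Delta,\F_p)$, whose first term has trivial action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGroup}]
The quotient $\cG/\cG^0$ is constant, and $G^0$ lies in every Sylow $p$-subgroup. So we may replace $\cG$ by the closure of a Sylow $p$-subgroup, and assume $d\geq1$. The module $V=H_1(G^0,\F_p)$ has a connected model $\cV$ which is a quotient of $\cG^0$. Its simple subquotients have dimension at most $d$, by Lemma \ref{lemSimple}.

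If $\gr^nG^0\neq0$, choose a character $\chi$ of it of order $p$. By Lemma \ref{lemComm}, $\beta_\chi$ is a nontrivial integral form on $\cV^n$. Proposition \ref{propMult} gives $n\leq ed$. Sharpness is shown in Example \ref{exSharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
Let $\cY$ be a model under $\cG$, over some extension of $R$. The cover $\cY/\cG^0$ is \'etale, so $P=\rho(I)$ lies in the $p$-group $G^0$.

The group $\Pi'=\rho^{-1}(P)$ contains $I$. It therefore corresponds to a pointed finite \'etale cover $X'\to X$ defined over $R$ itself. This cover is Galois over $X_1$, with group a constant $p$-group. The surjection $\Pi'\to P$ has a model over $X'$, by pullback and Lemma \ref{lemOper}(3).

Let $\cH'$ be the group scheme of Lemma \ref{lemAb} for $X'$ and $m=p$, and let $\cV$ be its identity component. Both are defined over $R$. The induced $\cH'/\cV$-torsor over $X'$ is \'etale, so $I$ maps into $V$. We may assume $P\neq1$, so that $d(X_1)\geq1$. By Lemma \ref{lemSimple}, the simple subquotients of $V$ have dimension at most $d(X_1)$.

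If $\gr^nP\neq0$, choose a character $\chi$ of it of order $p$. By Theorem \ref{thmForms}, $\beta_\chi$ is integral on $(\cH')^n$. Its restriction to $V^n$ is nontrivial, because $\rho(I)=P$. Proposition \ref{propMult} gives $n\leq e\,d(X_1)$.
\end{proof}

\begin{corollary}\label{corFinite}
The group $\Pf$ is finite if and only if $\pi_1^{\text{\rm\'et}}(X_{\bar s})$ is finite.
\end{corollary}
\begin{proof}
The second group is a quotient of the first. Suppose it is finite. Replacing $X$ by its universal \'etale cover, we may assume $I=\Pi$. Then $\Pf$ is a nilpotent pro-$p$ group, by Theorem \ref{thmLocal}. The two fibers of $X$ have the same first Betti number, namely zero, so $\Pi^{\rm ab}$ is finite. Hence each $\gr^n\Pf$ is finite.
\end{proof}

\begin{remark}\label{remBlow}
Let $X$ be a curve of genus $g\geq2$. Its $p$-rank is less than $2g$, so some $a\in I$ is nonzero in $H_p$. By the standard presentation, $\Pi$ maps onto a free pro-$p$ group of rank two with $a$ going to a basis element. The normal closure of that element is not nilpotent, so some $p$-covers have no model.

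Blowing up the special fiber does not change this. A proper birational morphism to the regular surface $X$ is an isomorphism outside finitely many closed points. Vector bundles extend uniquely across these points, hence so do torsors under a finite flat $R$-group scheme. An extension theorem for all $p$-groups must therefore give up either the properness of the modification, as \cite{AE} does, or the finite flat structure group over $R$.
\end{remark}

\begin{example}\label{exSharp}
Let $d\geq2$, $q=p^d$ and $\F=\F_q$. Choose a uniformizer $\varpi$ and $\xi$ with $\xi^{q-1}=\varpi$. Consider the nonempty words $\omega$ in letters $t_0,\dots,t_{d-1}$ in which each $t_j$ occurs $m_j(\omega)\leq e$ times. By \cite[1.5.1]{Ray74}, the equations
$$X_i^p=\varpi^{m_{d-1-i}(\omega)}X_{i+1}\qquad(0\leq i<d,\ X_d=X_0)$$
define a finite flat $\F$-vector space scheme $\cV_\omega$. It is connected. Its points are
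$$X_i=\xi^{\nu_i(\omega)}[a]^{p^i}\quad(a\in\F),\qquad \nu_i(\omega)=\sum_jm_j(\omega)\,p^{(i+j)\bmod d}.$$
When $\omega\omega'$ is again such a word, multiplication of coordinates gives a morphism $\cV_\omega\times\cV_{\omega'}\to\cV_{\omega\omega'}$, which on points is the multiplication of $\F$. So $\prod_\omega\cV_\omega$ is a connected finite flat model of the group $U=\{1+\sum_\omega a_\omega\omega\}$. Here $U$ is taken in the quotient of $\F\langle t_0,\dots,t_{d-1}\rangle$ by the words containing some letter more than $e$ times.

The Galois group acts through the automorphisms $t_j\mapsto\theta^{p^j}t_j$, with $\theta\in\F^\times$. It preserves the $d$-dimensional $\F_p$-space $W=\{\sum_ja^{p^j}t_j:a\in\F\}$. Let $G\subset U$ be a minimal stable subgroup whose degree one terms form exactly $W$. By Maschke's theorem and minimality, its Frattini quotient is $W$. So $G$ has $d$ generators.

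The leading terms of commutators in $G$ are Lie brackets of elements of $W$, and the $\F$-span of $W$ contains every $t_j$. The bracket
$$\ad(t_{d-1})^e\cdots\ad(t_2)^e\,\ad(t_0)^{e-1}\ad(t_1)^e(t_0)$$
is nonzero and has length $ed$. So the closure of $G$ is connected of class $ed$.
\end{example}

\section{Models over a ring of algebraic integers}

\begin{notation}
From now on $K$ is a number field, $\Kb\subset\C$ and $R=\cO_K[1/N]$ with $N\geq1$ an integer. Let $\Gamma=\pi_1(X(\C),x)$, so that $\Pi$ is the profinite completion of $\Gamma$. Let $A$ be the Albanese variety of $X_K$, and $g=\dim A$. By the N\'eron--Ogg--Shafarevich criterion, $A$ extends to an abelian scheme $\cA$ over $R$. The module $T=\Pi_p^{\rm ab}$ is an extension of $T_pA$ by a finite group, which is trivial for almost all $p$. We write $\varepsilon$ for the $p$-adic cyclotomic character.

We extend scalars once so that $A$ is semistable at all finite places. This affects none of the theorems below, since it changes the inertia groups above only finitely many primes.
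\end{notation}

\subsection{Integral forms and weights}

Let $M_n$ be the group of integral $n$-forms of $p$-power order. It is a Galois submodule of $\Hom(T^{\otimes n},\mu_{p^\infty})$. Let $Q_n$ be the quotient of $T^{\otimes n}$ dual to it. By Theorem \ref{thmForms}(1), the commutator map induces a surjection
\begin{equation}\label{eqSurj}
Q_n\longrightarrow\gr^n\Pf_p .
\end{equation}

\begin{lemma}\label{lemFlat}
For all $k$, the Galois modules $M_n[p^k]$ and $Q_n/p^k$ have finite flat models over $R$.
\end{lemma}
\begin{proof}
They are Cartier dual, so we treat the first. Let $\mathbb U$ be the group scheme of units of the finite flat $R$-algebra $\cO(\cH_{p^k}^n)$. It is affine and of finite type, and $M_n[p^k]$ is a finite Galois-stable subgroup of $\mathbb U(\Rb)$. The ring of its schematic closure is a finitely generated $R$-algebra contained in a finite product of copies of $\Rb$. It is therefore finite and flat.
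\end{proof}

The next proof adapts \cite[\S\S5--6]{Fal83}.

\begin{proposition}\label{propWeights}
There is a finite set $\Sigma$ of primes with the following property. Let $p\nmid N$ and $n\geq2$. Let $Q\neq0$ be a Galois quotient of $(T_pA)^{\otimes n}$ such that every $Q/p^k$ has a finite flat model over $R$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Q$ is torsion free;
\item[(b)] $pQ=0$, $n\leq3$ and $p\notin\Sigma$.
\end{enumerate}
Then $n=2$. Moreover, at every place $v\mid p$, the module $Q$ comes from a $p$-divisible group in case (a), or a finite flat group scheme in case (b), of multiplicative type.
\end{proposition}
\begin{proof}
Fix a prime $\ell\nmid N$ which splits completely in $K$. Put into $\Sigma$ the primes dividing $2N\ell$, the discriminant of $K$, or the order of the torsion of $\Gamma^{\rm ab}$. In case (a), if $p=\ell$, use another such $\ell$. Let $h$ be the rank of $Q$ over $\Z_p$ or $\F_p$, and let $\psi=\det Q$. By semistability, $\psi$ is unramified at the finite places not above $p$.

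Let $v\mid p$. In case (a), $Q$ is the Tate module of a $p$-divisible group over $\cO_{K_v}$ \cite[2.3.1]{Ray74}, and we let $d_v$ be its dimension. In case (b), $v$ is absolutely unramified, and we let $d_v$ be the valuation of the different of the model. In both cases $0\leq d_v\leq h$, and the corresponding number for the Cartier dual is $h-d_v$. So $d_v=h$ exactly when the group is of multiplicative type. In both cases $\psi=\varepsilon^{d_v}$ on inertia at $v$ \cite[4.1.1, 4.2.1]{Ray74}.

Regard $\psi$ as an id\`ele class character of $K$ and restrict it to the id\`eles of $\Q$. The restriction is unramified away from $p$. On $\Z_p^\times$ it agrees with $\varepsilon^D$, where
$$D=\sum_{v\mid p}[K_v:\Q_p]\,d_v\leq h[K:\Q].$$
Since $\Q$ has no nontrivial extension unramified at all finite primes, the restriction equals $\varepsilon^D$. Evaluating at $\ell$ gives
$$\prod_{\lambda\mid\ell}\psi({\rm Frob}_\lambda)=\ell^D .$$
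The eigenvalues of the ${\rm Frob}_\lambda$ on $T_pA$ are algebraic integers of absolute value $\ell^{1/2}$, independent of $p$. The left side is the image in $\overline\Q_p$ or $\overline\F_p$ of a product $\alpha$ of $nh[K:\Q]$ of them.

In case (a) we conclude that $\alpha=\ell^D$. In case (b), $p$ divides the norm of $\alpha-\ell^D$. As $n\leq3$ and $h\leq(2g)^3$, these differences range over a finite set independent of $p$. Add to $\Sigma$ the primes dividing the norms of the nonzero ones. Then $\alpha=\ell^D$ in case (b) too.

Comparing absolute values gives $nh[K:\Q]/2=D\leq h[K:\Q]$. So $n=2$, and $d_v=h$ for all $v\mid p$.
\end{proof}

\subsection{The torsors which extend}

If $G$ is a $p$-group of class at most two and $T=T_pA$, a surjection $\Pi\to G$ gives a commutator pairing $c:T_pA\times T_pA\to\gamma_2G$.

\begin{theorem}\label{thmMain}
Let $p\notin\Sigma$. A surjection $\rho$ of $\Pi$ onto a finite $p$-group $G$ has a model if and only if the following two conditions hold:
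\begin{enumerate}
\item $G$ has class at most two;
\item $c(\sigma a,\sigma b)=c(a,b)^{\varepsilon(\sigma)}$ for all $a,b\in T_pA$ and all $\sigma$ in every inertia subgroup of $\Gal_K$ above $p$.
\end{enumerate}
Thus $\Pf_p$ is the quotient of $\Pi_p/\gamma_3\Pi_p$ by the subgroup generated by the $(\sigma-\varepsilon(\sigma))\gr^2\Pi_p$, for these $\sigma$.
\end{theorem}

\begin{theorem}\label{thmAllp}
For every $p\nmid N$ and every $n\geq3$, the group $\gr^n\Pf_p$ is finite. If moreover no surjection $\Pi\to\Z/p$ has an \'etale model, then $\gamma_3\Pf_p$ is finite.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Since $p$ is odd and unramified in $K$, we have $e<p-1$ at the places above $p$. Over the strict henselizations at these places, the generic fiber functor is therefore fully faithful on finite flat commutative group schemes \cite[3.3.6]{Ray74}.

By Lemma \ref{lemFlat} and Proposition \ref{propWeights}(b), $Q_3/p=0$. So $Q_3=0$, and $\gr^3\Pf_p=0$ by \eqref{eqSurj}. Hence (1) is necessary.

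Condition (2) says that the commutator $2$-forms of $\rho$ are fixed by inertia above $p$. By Theorem \ref{thmForms}, it remains to show that a $2$-form $\beta$ of order $m=p^k$ is integral if and only if it is fixed by all these inertia groups.

By Proposition \ref{propWeights}(b), the model of $Q_2/p$ is of multiplicative type above $p$. So $M_2[p]$ is unramified there. The module $M_2[m]$ is an iterated extension of submodules of $M_2[p]$. By full faithfulness, the model given by Lemma \ref{lemFlat} is an iterated extension of \'etale group schemes above $p$, hence is \'etale there. So integral forms are fixed by inertia.

Conversely, suppose that $\beta$ is fixed by the inertia group at $w\mid p$. Then $\beta$ defines a homomorphism $H_m\to H_m^D$ over the fraction field of the strict henselization at $w$. This extends to $\cH_m\to\cH_m^D$, so $\beta$ is integral at $w$. At $w\nmid p$ the scheme $\cH_m$ is \'etale, and every function whose values are roots of unity is integral.
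\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAllp}]
Apply Proposition \ref{propWeights}(a) to the torsion free quotient of $Q_n$. It shows that $Q_n$ is finite for $n\geq3$, and \eqref{eqSurj} gives the first assertion.

For the second, write $H=H_p$ and $d=\dim H$. The quotient of $\cH_p$ by the closure of $\sum_{w\mid p}H_w$ is \'etale, hence trivial by hypothesis. So $H$ has a basis $a_1,\dots,a_d$ with $a_i\in H_{w_i}$ for some places $w_i$.

Let $n>[K:\Q]d^2$ and $\beta\in M_n[p]$. In any $n$-tuple of basis vectors, some $a_i$ occurs more than $[K:\Q]d$ times. Fix the other arguments and let these ones vary in $H_{w_i}$. We get an integral multilinear form on a connected group scheme over the strict henselization at $w_i$. It is trivial by Proposition \ref{propMult}, so $\beta=1$. Thus $Q_n=0$ and $\Pf_p$ is nilpotent. With the first assertion, this shows that $\gamma_3\Pf_p$ is finite.
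\end{proof}

\begin{corollary}
Assume that $R=\cO_K$ and that $X_{\Rb}$ has finite \'etale fundamental group. Then $\Pf$ has an open subgroup which is nilpotent of class at most two.
\end{corollary}
\begin{proof}
Passing to a finite \'etale cover, we may assume $X_{\Rb}$ simply connected. Then $\Pf=\prod_p\Pf_p$ by Proposition \ref{propReduction}, and $\gamma_3\Pf$ is finite by the two theorems. Take an open subgroup which meets it trivially.
\end{proof}

\subsection{The N\'eron--Severi group}

Identify $H^2(A(\C),\Z)$ with the group of integer-valued alternating forms on $\Gamma^{\rm ab}$. Put
$$C=\ker\big(H^2(A(\C),\Z)\to H^2(X(\C),\Q)\big),\qquad C^{\rm alg}=C\cap\NS(A_{\Kb}).$$
The exact sequence $H_2(X(\C),\Z)\to\bigwedge^2\Gamma^{\rm ab}\to\gr^2\Gamma\to0$ shows that $C=\Hom(\gr^2\Gamma,\Z)$. The subgroup $C^{\rm alg}$ is saturated in $C$, so $\gr^2\Gamma\to\Hom(C^{\rm alg},\Z)$ is onto. Dividing $\Gamma/\gamma_3\Gamma$ by the kernel of this map gives a central extension
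$$1\to\Hom(C^{\rm alg},\Z)\to\Theta\to\Gamma^{\rm ab}\to1 .$$
For curves, $\Theta$ is the quotient of the fundamental group used in the quadratic Chabauty method \cite{BD,EL}. Let $\Theta_p$ be its pro-$p$ completion.

\begin{theorem}\label{thmIso}
The following are equivalent:
\begin{enumerate}
\item $\varphi_p:\Pi_p\to\Pf_p$ is an isomorphism for one prime $p\nmid N$;
\item $\varphi_p$ is an isomorphism for almost all $p$;
\item $\gr^3\Gamma$ is finite, and $\bigwedge^2H^0(X_\C,\Omega^1)\to H^0(X_\C,\Omega^2)$ is injective.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmNS}
Assume that $A$ satisfies the Mumford--Tate conjecture. Then $\Pf_p=\Theta_p$ for almost all $p$.
\end{theorem}

Both theorems rely on the following unconditional existence statement.

\begin{lemma}\label{lemTheta}
Every finite quotient $G$ of $\Theta$ of odd order has a model.
\end{lemma}
\begin{proof}
Let $m=|G|$ and $\zeta_m=\exp(2\pi i/m)$. Each commutator $2$-form of $G$ is $\zeta_m^{\,b}$ for some $b\in C^{\rm alg}$. After extending scalars, $b$ defines a homomorphism $\phi_b:\cA\to\cA^\vee$. Up to inversion, $\zeta_m^{\,b}$ is the Weil pairing $e_m(\,\cdot\,,\phi_b\,\cdot\,)$ \cite[\S24]{Mum}. It is therefore integral on $\cA[m]^2$.

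The Albanese map extends to $X\to\cA$ by the N\'eron property. Pulling back multiplication by $m$ gives a pointed $\cA[m]$-torsor, hence a homomorphism $\cH_m\to\cA[m]$. So the commutator $2$-forms are integral, and Theorem \ref{thmForms}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIso}]
The lattice $C$ is a Hodge substructure, and its $(2,0)$-part is the kernel of the map in (3). By the Lefschetz theorem on $(1,1)$-classes, that map is injective if and only if $C=C^{\rm alg}$.

Assume (3). Let $p$ be odd and divide neither $|\gr^3\Gamma|$ nor the order of the torsion of $\gr^2\Gamma$. Then $\Pi_p=\Theta_p$, and Lemma \ref{lemTheta} gives (2). Clearly (2) implies (1).

Assume (1). Since $\gr^n\Pi_p=\gr^n\Gamma\otimes\Z_p$, Theorem \ref{thmAllp} shows that $\gr^3\Gamma$ is finite. Let $Q$ be the torsion free quotient of $\gr^2\Pi_p$. By \eqref{eqSurj}, Lemma \ref{lemFlat} and Proposition \ref{propWeights}(a), inertia above $p$ acts on $Q$ through $\varepsilon$. So it acts through $\varepsilon^{-1}$ on the dual
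$$C\otimes\Q_p=\ker\big(H^2(A_{\Kb},\Q_p)\to H^2(X_{\Kb},\Q_p)\big).$$
The Hodge--Tate decomposition $H^2\otimes\C_p=\bigoplus_iH^{2-i}(\Omega^i)\otimes\C_p(-i)$ is functorial \cite{Fal88}, and this kernel has no component with $i=2$. Hence $H^0(A,\Omega^2)\to H^0(X_K,\Omega^2)$ is injective, which gives (3).
\end{proof}

For the last proof we quote two results on abelian varieties over number fields.
\begin{itemize}
\item (Kisin--Mocz \cite{KM}; see also \cite{Lin}.) If $B$ satisfies the Mumford--Tate conjecture, then the abelian varieties $\overline\Q$-isogenous to $B$ and of bounded stable Faltings height fall into finitely many $\overline\Q$-isomorphism classes.
\item (Faltings, Zarhin \cite{Zar}.) If $B$ and $B'$ are defined over a number field $L$, then $\Hom_L(B,B')\to\Hom_{\Gal_L}(B[p],B'[p])$ is onto for almost all $p$.
\end{itemize}
For these $p$ the second statement also holds for $p^k$-torsion, by induction on $k$. Indeed, a homomorphism which kills $B[p]$ factors through $p:B[p^k]\to B[p^{k-1}]$.

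\begin{proof}[Proof of Theorem \ref{thmNS}]
Let $p\notin\Sigma$ and $m=p^k$. Then $\cH_m\to\cA[m]$ is an isomorphism on generic fibers. It is therefore an isomorphism, by Raynaud's full faithfulness theorem. We first show that, for almost all $p$, every integral alternating form $\beta$ on $H_m$ equals $\zeta_m^{\,b}$ for some $b\in\NS(A_{\Kb})$.

Over a finite extension $K'$ of $K$, we have $\beta=e_m(\,\cdot\,,\phi\,\cdot\,)$ for a homomorphism $\phi:\cA[m]\to\cA^\vee[m]$. Its graph $\cZ$ is a closed subgroup scheme of $\cA\times\cA^\vee$ isomorphic to $\cA[m]$. It has order $m^{2g}$, and its module of invariant differentials has order $m^{g[K':\Q]}$. Put $B=A\times A^\vee$. The isogeny formula for the Faltings height \cite[Lemma 5]{Fal83}, to which only places above $p$ contribute, gives
$$h_{\rm F}(B/Z)=h_{\rm F}(B)+\tfrac12\log m^{2g}-g\log m=h_{\rm F}(B).$$

As $B$ is isogenous to $A^2$, it satisfies the Mumford--Tate conjecture. So $B/Z$ is $\Kb$-isomorphic to a member of a finite list $B_1,\dots,B_r$ independent of $m$ and $\beta$. Choose a number field $L\supset K$ over which all the $B_i$ and all homomorphisms $B\to B_i$ are defined. Then $Z$ is the kernel of an $L$-homomorphism, so $\phi$ is $\Gal_L$-equivariant.

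For almost all $p$, it follows that $\phi$ is induced by some $\phi_0:A_L\to A_L^\vee$. Since $\beta$ is alternating, $\beta^2$ is the pairing attached to the symmetric homomorphism $\phi_0+\phi_0^\vee$. That homomorphism comes from $\NS(A_{\Kb})$ and $m$ is odd, so the claim follows.

Now exclude also the primes dividing the order of the torsion of $\gr^2\Gamma$ or of $H^2(A(\C),\Z)/(C+\NS(A_{\Kb}))$. Let $G$ be a finite quotient of $\Pf_p$, of order $m$. It has class at most two, by Theorem \ref{thmMain}.

Each commutator $2$-form of $G$ can be written as $\zeta_m^{\,a}$ with $a\in C$. By Theorem \ref{thmForms}(1) and the claim, it can also be written as $\zeta_m^{\,b}$ with $b\in\NS(A_{\Kb})$. Then $a-b$ is divisible by $m$. By the choice of $p$, we have $a-b=m(a'-b')$ with $a'\in C$ and $b'\in\NS(A_{\Kb})$. So $a-ma'=b-mb'$ lies in $C^{\rm alg}$ and defines the same form. Hence $G$ is a quotient of $\Theta$. The converse is Lemma \ref{lemTheta}.
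\end{proof}

\begin{corollary}
Let $X$ be a curve of genus $g\geq2$, and let $r$ be the geometric Picard number of its Jacobian $A$. Assume that $g\leq3$, or more generally that $A$ satisfies the Mumford--Tate conjecture. Then, for almost all $p$, the group $\Pf_p$ is a central extension of $\Z_p^{2g}$ by its commutator subgroup $\Z_p^{r-1}$. If $r=1$, a Galois $p$-cover has a model, for these $p$, if and only if it is abelian.
\end{corollary}
\begin{proof}
The conjecture is known in dimension at most three (see \cite{Lom}). The group $C^{\rm alg}$ is the kernel of the degree map $\NS(A_{\Kb})\to\Z$. This map is nonzero on ample classes, so $C^{\rm alg}$ has rank $r-1$.
\end{proof}

\end{document}
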